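\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{On multiple fibres of Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every positive integer is the multiplicity of a fibre of a
simply connected Calabi--Yau manifold fibred over the projective line, and
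that the multiplicity can grow doubly exponentially with the dimension. For
threefolds we find all possibilities: there are at most two multiple fibres,
their multiplicities are coprime and at most $6$, and every such collection
occurs. The examples are fibre products twisted by free actions of cyclic
groups. Some of them carry nef line bundles without sections.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic K3 surface has no multiple fibres, because by Kodaira's formula
such a fibre would contribute to the canonical divisor, see \cite[V.12]{BPV}.
In higher dimension this local obstruction disappears. Let a cyclic group of
order $m$ act on a product $E\times V\times\Delta$ by translating the
elliptic curve $E$, rotating the disc $\Delta$, and multiplying a volume form
of the manifold $V$ by the inverse character. The action is free and the
quotient has trivial canonical bundle. Its central fibre has multiplicity
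$m$.

One may ask which multiplicities occur on a compact, simply connected
manifold. We use the following terms:
\begin{itemize}
\item a \emph{Calabi--Yau manifold} is a simply connected smooth complex
projective variety $X$ of dimension $n\geq3$, with $K_X\sim0$ and
$H^i(X,\cO_X)=0$ for $0<i<n$,
\item a \emph{fibration} is a surjective morphism $f:X\ra\bP^1$ with
connected fibres; the \emph{multiplicity} of a fibre is the greatest common
divisor of the coefficients of its components.
\end{itemize}

For Lagrangian fibrations of hyperk\"ahler manifolds, multiple fibres in
codimension one have recently been excluded, see \cite{KOS} and \cite{KV}.
Kim, Oguiso and Shinder \cite{KOS} also give obstructions for Calabi--Yau
fibrations. They describe a simply connected exception, in which a double
fibre is supported on an Enriques surface, as in \cite{BN}, or on a higher
dimensional analogue of it. Multiple fibres of abelian fibrations have been
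studied locally in \cite{HO} and \cite{Kim}, and they have to be allowed for
in the boundedness theorems of \cite{EFGMS}. If the fundamental group is
permitted to be nontrivial, free quotients give examples, such as those of
\cite{BD}. We know of no earlier simply connected example with a
multiplicity greater than $2$, or with two multiple fibres.

\smallskip
Our construction is a variant of Schoen's fibre product \cite{Schoen}. We
regard $\bP^1$ as an orbifold, with points of coprime orders $m_0$ and
$m_\infty$ at $0$ and $\infty$, and take two families of varieties with
trivial canonical bundle over it. We require that:

a) at every point one of the two families is smooth, and at each orbifold
point the isotropy group acts freely on one of them;

b) the degrees of their Hodge bundles add up to $1/m_0+1/m_\infty$.

\noindent
The free action is supplied by a Halphen surface. Such a surface exists for
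every multiplicity, and the degree of its Hodge bundle does not depend on
the multiplicity. The general fibre of the product has an elliptic curve as
a factor. In particular it is not itself a Calabi--Yau manifold, and its
holomorphic Euler characteristic is zero. The invariants of the product are
computed in section \ref{products}.

\medskip
In section \ref{threefolds} both families are elliptic surfaces, and we
settle the case $n=3$. By theorem \ref{classification}, a fibration of a
Calabi--Yau threefold has either no multiple fibre, or one of multiplicity
$2,3,4,5$ or $6$, or two, with multiplicities
$$(2,3),\quad(2,5),\quad(3,4),\quad(3,5),\quad(4,5)\quad\text{or}\quad(5,6),$$
and all twelve cases occur.

In section \ref{higher} the second family is a pencil of hypersurfaces. We
obtain every multiplicity $m\geq4$ in dimension $m$. We also obtain the
multiplicities $42$, $1806$, $3263442,\dots$ in dimensions $4,5,6,\dots$,
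see theorem \ref{all-m}.

Finally, section \ref{bundles} deals with the line bundles defined by the
multiple fibres. It gives a Calabi--Yau threefold with a nef line bundle $H$
such that neither $H$ nor $19H$ has a section.

\section{Notation and preliminaries}\label{prelim}

We work over $\C$. The group of $m$-th roots of unity is denoted by $\mu_m$.
Linear and numerical equivalence are denoted by $\sim$ and $\equiv$, and $F$
stands for a smooth fibre of the fibration under discussion. On a simply
connected projective manifold $X$ the group $\Pic(X)$ embeds in the torsion
free group $H^2(X,\Z)$, so the two equivalences agree.

\subsection{Fundamental groups}
The following is standard, cf.~\cite[Lemma 1.5]{Nori}.

\begin{lemma}\label{pi1}
Let $f:X\ra\bP^1$ be a fibration of a projective manifold whose multiple
fibres have multiplicities $m_1,\dots,m_r$. There is an exact sequence
$$\pi_1(F)\lra\pi_1(X)\lra
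\langle\gamma_1,\dots,\gamma_r\mid\gamma_1^{m_1},\dots,\gamma_r^{m_r},\
\gamma_1\cdots\gamma_r\rangle\lra1.$$
The last group is trivial if and only if $r\leq1$, or $r=2$ and $m_1,m_2$
are coprime.
\end{lemma}

\begin{proof}
Let $U\subsetneq\bP^1$ be a nonempty Zariski open set over which $f$ is
smooth. The quotient of $\pi_1(f^{-1}U)$ by $\pi_1(F)$ is $\pi_1(U)$. The
group $\pi_1(X)$ is obtained from $\pi_1(f^{-1}U)$ by killing a small loop
around each missing divisor. For a component of coefficient $a$ in the fibre
over $t$, this loop maps to the $a$-th power of a loop around $t$. This
gives the sequence. For $r=2$ the last group is cyclic of order
$\gcd(m_1,m_2)$. For $r\geq3$ it maps onto a triangle group, which is
nontrivial.
\end{proof}

\subsection{Halphen surfaces}
Rational elliptic surfaces with a multiple fibre are classical, see
\cite[Ch.~V]{CD}. The ones we need can be obtained as quotients of products
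of curves.

\begin{lemma}\label{halphen}
Let $p,q,c\in\bP^1$ be distinct points and let $m\geq1$. There is a smooth
projective surface with a relatively minimal genus one fibration
$g:S\ra\bP^1$, smooth away from $p,q,c$, such that:
\begin{enumerate}
\item near $p$ it is $(E\times\Delta)/\mu_m\ra\Delta/\mu_m$, where $\mu_m$
acts faithfully on an elliptic curve $E$ by translations and on a disc
$\Delta$ by rotations,
\item near $q$ it is the minimal resolution of the Weierstrass model
$y^2=x^3+u^5$, where $u$ is a local coordinate at $q$,
\item the fibre over $c$ is a cuspidal cubic.
\end{enumerate}
If $g^*(p)=mD$, then
$\omega_{S/\bP^1}\simeq g^*\cO(1)\otimes\cO_S((m-1)D)$.
\end{lemma}

\begin{proof}
Let $E$ be the curve $y^2=x^3+1$. Let $\rho$ be an automorphism of order $6$
fixing the origin and let $\tau$ be a translation of order $m$. They
generate a finite group $G$. Take the $G$-cover $C\ra\bP^1$ with local
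monodromies $\tau$, $\rho$ and $(\tau\rho)^{-1}$ at $p$, $q$ and $c$. Let
$S$ be the relatively minimal smooth model of $(E\times C)/G\ra\bP^1$.
Property (1) is clear.

The automorphisms $\rho$ and $(\tau\rho)^{-1}$ have order $6$, have fixed
points, and act on $H^0(E,\omega_E)$ by mutually inverse scalars. So over a
disc around one of the points $q,c$ the quotient is bimeromorphic to
$y^2=x^3+u^5$, and around the other one to $y^2=x^3+u$. Replacing $\rho$ by
$\rho^{-1}$ if necessary, we get (2) and (3). The fibres over $q$ and $c$
have Kodaira types $II^*$ and $II$. Hence the Euler number of $S$ is $10+2$
and $\chi(\cO_S)=1$. The last claim is now the canonical bundle formula
\cite[V.12]{BPV}.
\end{proof}

\subsection{Crepant resolutions}
Sylvester's sequence $2,3,7,43,\dots$ is defined by $s_1=2$ and
$s_{k+1}=d_k+1$, where $d_k=s_1\cdots s_k$. By induction one has
$$1+\sum_{i=1}^k\frac{d_k}{s_i}=d_k,\qquad d_k\geq2^{2^{k-1}}.$$
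Esser, Totaro and Wang \cite{ETW} used weights of this kind to construct
Calabi--Yau varieties of large index. The next lemma is due to Singh
\cite{Singh}. We include a proof, which uses the chimney construction of
\cite{HPPS}.

\begin{lemma}\label{sylvester}
The weighted projective space $\bP(1,d_k/s_1,\dots,d_k/s_k)$ has a
projective toric crepant resolution.
\end{lemma}

\begin{proof}
Its fan consists of the cones over the proper faces of the simplex
$\Sigma_k\subset\R^k$ with vertices $e_1,\dots,e_k$ and
$v_k=-\sum_i(d_k/s_i)e_i$. Each weight divides the sum of the weights, so
the facets of $\Sigma_k$ have lattice distance one from the origin. It is
enough to find a regular unimodular triangulation of $\Sigma_k$. Indeed, the
cones over its boundary simplices then form a smooth crepant refinement of
the fan. This refinement is projective, because a convex function defining
the triangulation extends homogeneously from the boundary to a relatively
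strictly convex support function.

For $\Sigma_1=[-1,1]$ the claim is clear. For $k\geq2$ use the lattice basis
$e_1,\dots,e_{k-1}$, $v_{k-1}-e_k$. In the new coordinates the vertices of
$\Sigma_k$ are
$$(e_1,0),\ \dots,\ (e_{k-1},0),\quad(v_{k-1},-1),\quad(v_{k-1},d_{k-1}).$$
Thus $\Sigma_k$ is the union of a pyramid of height one over
$\Sigma_{k-1}\times\{0\}$ and of
$$Q=\{(y,h):\ y\in\Sigma_{k-1},\ 0\leq h\leq1-y_1-\dots-y_{k-1}\}.$$
By induction $\Sigma_{k-1}$ has a regular unimodular triangulation. The
inverse images of its simplices form a regular subdivision of $Q$ into
lattice polytopes. Refine it to a regular triangulation in which all lattice
points of $Q$ are vertices. The $k+1$ vertices of a maximal simplex project
onto the $k$ vertices of a unimodular simplex. So exactly two of them have
the same image, and these two are at distance one. Hence the simplex is
unimodular. Finally, join the triangulation of $\Sigma_{k-1}\times\{0\}$ to
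the apex $(v_{k-1},-1)$. The new simplices are unimodular, and giving the
apex a large height shows that the result is regular.
\end{proof}

\section{Twisted fibre products}\label{products}

In this section we fix coprime positive integers $m_0,m_\infty$, and put
$m_t=1$ for all other $t\in\bP^1$. For each $t$ let $\Delta_t$ be a small
disc around $t$, with coordinate $u$, and let $\Delta^t\ra\Delta_t$ be the
cover $s\mapsto u=s^{m_t}$.

Given a fibration $g:Y\ra\bP^1$ of a normal projective variety, we denote by
$Y^t$ the normalization of its pull-back to $\Delta^t$. The group
$\mu_{m_t}$ acts on $Y^t$, with quotient $g^{-1}(\Delta_t)$. Conversely, if
$g^{-1}(\Delta_t)=W/\mu_{m_t}$ for a manifold $W$ with an equivariant map to
$\Delta^t$ inducing $g$, then $Y^t=W$.

\subsection{Blocks and their products}

\begin{definition}\label{block}
The fibration $g:Y\ra\bP^1$ is a \emph{block} if:
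\begin{enumerate}
\item every $Y^t$ is smooth, and its fibre over $s=0$ has a component of
coefficient one,
\item the canonical bundle of the generic fibre has a generator $\eta$
which, on every $Y^t$, is $s^{k_t}$ times a nowhere vanishing section of
$\omega_{Y^t/\Delta^t}$, for some $k_t\in\Z$.
\end{enumerate}
Almost all $k_t$ are zero, and $\lambda(Y)=\sum_tk_t/m_t$ is called the
\emph{weight} of the block. The point $t$ is \emph{critical} if
$Y^t\ra\Delta^t$ is not smooth over $s=0$. The block is \emph{free at $t$}
if $\mu_{m_t}$ acts freely on $Y^t$.
\end{definition}

For the rest of the section $g_1:Y_1\ra\bP^1$ and $g_2:Y_2\ra\bP^1$ are
blocks of positive relative dimension, with forms $\eta_i$ and exponents
$k_{i,t}$. We assume that they have no common critical point, and that at
each of $0,\infty$ at least one of them is free. The scheme
$Y_1\times_{\bP^1}Y_2$ is integral, since it is flat over $\bP^1$ with
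integral generic fibre. We call its normalization $f:X\ra\bP^1$ the
\emph{twisted product}.

\begin{proposition}\label{product}
The twisted product is a smooth projective variety. Its fibre over $t$ has
multiplicity $m_t$, and
$$K_X\equiv\Big(\lambda(Y_1)+\lambda(Y_2)-\frac1{m_0}-\frac1{m_\infty}\Big)F.$$
\end{proposition}

\begin{proof}
Projectivity is clear. Put $W=Y_1^t\times_{\Delta^t}Y_2^t$. Both factors are
manifolds and one of them is smooth over $\Delta^t$, so $W$ is a manifold.
The diagonal action of $\mu_{m_t}$ on $W$ is free. The natural map from
$W/\mu_{m_t}$ to the part of $Y_1\times_{\bP^1}Y_2$ over $\Delta_t$ is
finite, and it is an isomorphism over the punctured disc. Hence
$f^{-1}(\Delta_t)=W/\mu_{m_t}$. In particular $X$ is smooth and $X^t=W$.

The map $W\ra f^{-1}(\Delta_t)$ is \'etale and $u=s^{m_t}$. So the
coefficients of $f^*(t)$ are $m_t$ times those of the central fibre of $W$.
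One of the latter is equal to $1$, and the multiplicity is $m_t$.

Let $\theta$ be a nonzero rational $1$-form on $\bP^1$, of order $e_t$ at
$t$. Its pull-back to $\Delta^t$ has order $m_te_t+m_t-1$. The sheaf
$\omega_{W/\Delta^t}$ is the tensor product of the pull-backs of the
$\omega_{Y_i^t/\Delta^t}$. Therefore the divisor of the rational top form
$\eta_1\wedge\eta_2\wedge f^*\theta$ on $X$ is the pull-back of the
$\Q$-divisor
$$\sum_t\Big(\frac{k_{1,t}+k_{2,t}}{m_t}+e_t+1-\frac1{m_t}\Big)\cdot t.$$
Since $\sum e_t=-2$, its degree is the number in the statement.
\end{proof}

\subsection{Computing invariants}

\begin{proposition}\label{simply}
Suppose that for $i=1,2$ the block $Y_i$ has a critical point
$c_i\neq0,\infty$ whose fibre is simply connected. Then $X$ is simply
connected. If moreover $\lambda(Y_1)+\lambda(Y_2)=1/m_0+1/m_\infty$, then
$K_X\sim0$.
\end{proposition}

\begin{proof}
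Write a general fibre as $F=F_1\times F_2$. By lemma \ref{pi1} and
proposition \ref{product}, the group $\pi_1(F_1)\times\pi_1(F_2)$ maps onto
$\pi_1(X)$. Parallel transport preserves the two factors, so we may examine
each of them on any general fibre.

Over a small disc $\Delta$ around $c_1$ the family $Y_2$ is differentiably
trivial. Hence $f^{-1}(\Delta)$ is homeomorphic to
$g_1^{-1}(\Delta)\times F_2$. The space $g_1^{-1}(\Delta)$ is homotopy
equivalent to its central fibre, which is simply connected. Thus
$\pi_1(F_1)$ has trivial image in $\pi_1(X)$. The same argument at $c_2$
applies to $\pi_1(F_2)$. Under the condition on the weights we have
$K_X\equiv0$, and so $K_X\sim0$.
\end{proof}

The cohomology of $\cO_X$ is found by taking invariants of the isotropy
groups.

\begin{lemma}\label{cohomology}
Let $n_i$ be the relative dimension of $Y_i$. Suppose that every fibre $V$
of every map $Y_i^t\ra\Delta^t$ satisfies $h^0(\cO_V)=1$ and $h^j(\cO_V)=0$
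for $0<j<n_i$. Then $\bigoplus_jR^jf_*\cO_X$ is a sum of four line bundles
$L_I$, indexed by $I\subset\{1,2\}$. The bundle $L_I$ occurs for
$j=\sum_{i\in I}n_i$, and
$$\deg L_I=-\sum_t\Big\lceil\frac1{m_t}\sum_{i\in I}k_{i,t}\Big\rceil.$$
\end{lemma}

\begin{proof}
The fibres $V$ have trivial dualizing sheaf. By base change and duality, the
only nonzero direct images of $\cO_{Y_i^t}$ on $\Delta^t$ are the structure
sheaf, in degree $0$, and the dual of the direct image of
$\omega_{Y_i^t/\Delta^t}$, in degree $n_i$. The latter is generated by
$s^{k_{i,t}}\eta_i^\vee$, where $\eta_i^\vee$ is dual to $\eta_i$.

By the K\"unneth formula the direct images of $\cO_{X^t}$ are the four
tensor products of these sheaves. The decomposition is canonical, and its
$\mu_{m_t}$-invariant parts give line bundles $L_I$ whose sum is
$\bigoplus_jR^jf_*\cO_X$. The element
$\eta_I^\vee=\bigotimes_{i\in I}\eta_i^\vee$ is a rational section of $L_I$.
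A multiple $h(u)\eta_I^\vee$ is regular at $t$ exactly when
$m_t\ord_th\geq\sum_{i\in I}k_{i,t}$. This gives the order of $\eta_I^\vee$
at $t$, and hence the degree.
\end{proof}

\section{Building upon elliptic surfaces: $n=3$}\label{threefolds}

\subsection{Elliptic blocks}
A fibre of type $II^*$ can be placed at an orbifold point of any order up to
$6$, in the following sense.

\begin{lemma}\label{elliptic}
Let $\{p,q\}=\{0,\infty\}$, let $c\neq0,\infty$, and assume $m_q\leq6$.
There is a block $Y$ of curves of genus one which is free at $p$ and has
weight $1/m_q$. Its critical points are among $q$ and $c$, and its fibre
over $c$ is a cuspidal cubic.
\end{lemma}

\begin{proof}
Take the surface $S$ of lemma \ref{halphen} with $m=m_p$, and put $e=m_q$.
Choose a point $b\neq p,q,c$. Pull $S$ back along the cyclic cover of
$\bP^1$ of degree $e$ branched at $q$ and $b$, and let $S'$ be the
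relatively minimal smooth model. This model is unique, so $\mu_e$ acts on
it. We set $Y=S'/\mu_e$.

Away from $q$ the pull-back is already a smooth, relatively minimal surface,
so $Y=S$ there. In particular $Y^p=E\times\Delta^p$. Thus $Y$ is free at
$p$, and $p$ is not critical.

At $q$ substitute $u=s^e$, $x=s^{2e-2}x'$ and $y=s^{3e-3}y'$ in the equation
$y^2=x^3+u^5$. We get
$$y'^2=x'^3+s^{6-e},\qquad\frac{dx}y=s^{1-e}\,\frac{dx'}{y'}.$$
Since $0\leq6-e\leq5$, this Weierstrass model has at most Du Val
singularities. Its minimal resolution is the part of $S'$ over $\Delta^q$,
that is $Y^q$. It has a section, and $dx'/y'$ generates its relative
canonical bundle. Likewise $dx/y$ generates $\omega_{S/\bP^1}$ near the
fibre over $q$.

Let $\eta$ be a section of $\omega_{S/\bP^1}$ with divisor
$g^*(b)+(m_p-1)D$. Then $k_b=1$ and $k_q=1-e$. On $Y^p$ both $\eta\wedge du$
and $du$ vanish to order $m_p-1$ along the central fibre, so $k_p=0$. All
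other $k_t$ are zero. Hence $Y$ is a block, of weight $1+(1-e)/e=1/e$.
\end{proof}

\begin{proposition}\label{existence}
For any coprime $m_0,m_\infty\in\{1,\dots,6\}$ there is a Calabi--Yau
threefold fibred in abelian surfaces whose fibres over $0$ and $\infty$ have
multiplicities $m_0$ and $m_\infty$, and which has no other multiple fibres.
\end{proposition}

\begin{proof}
Apply lemma \ref{elliptic} with $(p,q,c)=(0,\infty,c_1)$ and with
$(p,q,c)=(\infty,0,c_2)$, where $c_1\neq c_2$. The two blocks have no common
critical point. The first is free at $0$ and has weight $1/m_\infty$. The
second is free at $\infty$ and has weight $1/m_0$. A cuspidal cubic is
simply connected. By propositions \ref{product} and \ref{simply} the twisted
product $X$ has the required multiplicities, is simply connected, and has
$K_X\sim0$. Then $h^1(\cO_X)=0$, and $h^2(\cO_X)=0$ by Serre duality.
\end{proof}

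For instance, the fibre of multiplicity $6$ is supported on a bielliptic
surface. The fibre of multiplicity $5$ is supported on a free quotient of
the product of an elliptic curve and a cuspidal cubic.

\subsection{Bounding the multiplicity}
We use the following known relation between singularities and monodromy, see
\cite[Thm.~3.3.3]{HN} and \cite{EFM}. In \cite{HN} it is stated for a smooth
proper variety with a volume form over $\C((u))$. It is applied here to
$\Omega/du$, where $\Omega$ is a volume form on $X$.

\begin{proposition}\label{lct}
Let $f:X\ra\bP^1$ be a fibration of a projective manifold of dimension $n$
with $K_X\sim0$. Let $\alpha$ be the log canonical threshold of the fibre
$f^*(t)$ in $X$. Then $\exp(2\pi i\alpha)$ is an eigenvalue of the monodromy
around $t$ on $H^{n-1}(F,\C)$.
\end{proposition}

\begin{lemma}\label{bound}
Let $f:X\ra\bP^1$ be a fibration of a smooth projective threefold with
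$K_X\sim0$, and let $f^*(t)=mD$ be a fibre of multiplicity $m\geq2$. Then
$m\leq6$. If $F$ is a K3 surface, then $m=2$.
\end{lemma}

\begin{proof}
By adjunction $F$ is a K3 surface or an abelian surface. Since $D^3=0$, the
Riemann--Roch formula gives
$$\chi(\cO_F)=\frac{c_2(X)\cdot F}{12}=m\,\frac{c_2(X)\cdot D}{12}
=m\,\chi(\cO_D).$$
In the K3 case the left hand side is $2$, so $m=2$.

Let $F$ be abelian and let $T$ be the monodromy around $t$ on $H_1(F,\Z)$.
We claim that $1$ is an eigenvalue of $T$. Let $K=\C((u))$ be the completion
of $\C(\bP^1)$ at $t$. The variety $X_K$ is a torsor under an abelian
surface $A$ over $K$. A point of $X_K(K)$ would give a formal section of $f$
meeting $mD$ with intersection number one, which is impossible. Hence
$H^1(K,A)\neq0$.

The quotient of $A(\overline K)$ by its torsion subgroup is a $\Q$-vector
space, so $H^1(K,A)$ is a quotient of $H^1(K,A(\overline K)_{\rm tors})$.
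The Galois group of $K$ is $\widehat\Z$, and a generator acts by $T$ on
$A(\overline K)_{\rm tors}=H_1(F,\Q/\Z)$. Thus
$H^1(K,A(\overline K)_{\rm tors})$ is the cokernel of $T-1$ on
$H_1(F,\Q/\Z)$. This cokernel is zero if $\det(T-1)\neq0$, which proves the
claim.

The monodromy is quasi-unipotent and preserves a polarization. So its
eigenvalues are $1,1,\zeta,\zeta^{-1}$, where $\zeta$ is a root of unity
with $\zeta+\zeta^{-1}\in\Z$. The order $e$ of $\zeta$ is at most $6$. The
eigenvalues on $H^2(F,\C)=\Lambda^2H^1(F,\C)$ are $1$ and $\zeta^{\pm1}$. By
proposition \ref{lct} the log canonical threshold $\alpha$ of $mD$ is a
positive multiple of $1/e$. On the other hand $\alpha\leq1/m$. Hence
$m\leq e\leq6$.
\end{proof}

Lemmas \ref{pi1} and \ref{bound} and proposition \ref{existence} give the
classification.

\begin{theorem}\label{classification}
Integers $m_1,\dots,m_r\geq2$ are the multiplicities of the multiple fibres
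of a fibration of a Calabi--Yau threefold over $\bP^1$ if and only if
$r\leq2$, all $m_i$ are at most $6$, and $\gcd(m_1,m_2)=1$ in the case
$r=2$.
\end{theorem}

\section{Building upon hypersurfaces: $n\geq4$}\label{higher}

Now we take $m_0=m$ and $m_\infty=1$. For every $m$, lemma \ref{elliptic}
gives a block of weight $1$ which is free at $0$. It remains to find a block
of weight $1/m$. We obtain it from a hypersurface degenerating to a cone.

Let $k\geq3$ and let $a_1,\dots,a_k$ be positive integers, each of which
divides
$$m=1+a_1+\dots+a_k.$$
The space $P=\bP(1,a_1,\dots,a_k)$, with coordinates $w,z_1,\dots,z_k$, is
Gorenstein, and its anticanonical bundle is $\cO(m)$. We assume that it has
a projective toric crepant resolution $\widehat P\ra P$. The resolution is
an isomorphism over the chart $\{w\neq0\}=\C^k$, whose origin we denote by
$o$.

Let $\varphi$ be a general form of degree $m$ in $z_1,\dots,z_k$. For
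$\tau\in\C$ consider the anticanonical divisor
$$V_\tau=\{\varphi(z)+\tau w^m=0\}\subset\widehat P,$$
and let $\cV\subset\widehat P\times\C$ be the total space of this family.

\begin{lemma}\label{pencil}
In the above set up:
\begin{enumerate}
\item $h^0(\cO_{V_\tau})=1$ and $h^j(\cO_{V_\tau})=0$ for $0<j<k-1$ and all
$\tau$,
\item $\cV$ is smooth, and so is $V_\tau$ for $\tau\neq0$,
\item $V_0$ is singular and simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) follows from the sequence
$0\ra\omega_{\widehat P}\ra\cO_{\widehat P}\ra\cO_{V_\tau}\ra0$, since
$\widehat P$ is a smooth projective toric variety.

The forms of degree $m$ in $z$ include the powers $z_i^{m/a_i}$, so their
only common zero on $\widehat P$ is $o$. Together with $w^m$ they have no
common zero. By Bertini's theorem $V_0\setminus\{o\}$ and $V_1$ are smooth.
Rescaling $w$ identifies all $V_\tau$ with $\tau\neq0$. Near $(o,0)$ the
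equation of $\cV$ is $\varphi(z)+\tau=0$. This proves (2).

Since $m>a_i$ for all $i$, the form $\varphi$ has no linear term, and $V_0$
is singular at $o$. The divisor $V_0$ is connected, has dimension at least
$2$ and has only one singular point. So it is normal and irreducible. Its
open subset $\{\varphi=0\}\subset\C^k$ is a weighted cone, hence
contractible. The fundamental group of a normal variety is a quotient of
that of any nonempty Zariski open subset. This proves (3).
\end{proof}

\begin{lemma}\label{hypersurface}
For any $c\neq0,\infty$ there is a block $Y$ with $k_0=1$ and $k_t=0$ for
$t\neq0$, and so of weight $1/m$. All fibres of the maps $Y^t\ra\Delta^t$
are among the $V_\tau$. The only critical point is $c$, where the fibre is
$V_0$.
\end{lemma}

\begin{proof}
Let $t$ be the affine coordinate on $\bP^1$ and consider the cover $t=s^m$.
Over $\{s\neq0\}$ and over $\{s\neq\infty\}$ take, respectively, the
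families of divisors in $\widehat P$ given by
$$\varphi(z)+(s^{-m}-c^{-1})\,w^m=0,\qquad
\varphi(z)+(1-c^{-1}s^m)\,v^m=0.$$
Here $v$ denotes the coordinate of weight one in the second chart. We glue
them by $w=sv$, which is the action of an element of the torus of
$\widehat P$. The result $Y'$ is a divisor in a toric $\widehat P$-bundle
over $\bP^1$, so it is projective. Its singular fibres lie over $s^m=c$,
where the cover is \'etale. By lemma \ref{pencil} it is smooth.

The group $\mu_m$ acts on $Y'$ by $s\mapsto\zeta s$ and
$v\mapsto\zeta^{-1}v$, fixing $w$ and $z$. Put $Y=Y'/\mu_m$. Over
$\{t\neq0\}$ this is the family $\cV$, with $\tau=t^{-1}-c^{-1}$. The space
$Y^0$ is the part of $Y'$ near $s=0$, and it is smooth over $\Delta^0$.

In the affine coordinates $Z_i=z_i/w^{a_i}$ put
$$\eta=\Res\frac{dZ_1\wedge\dots\wedge dZ_k}{\varphi(Z)+\tau}.$$
The resolution is crepant, so the form under the residue has divisor
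$-V_\tau$ on $\widehat P$. Hence $\eta$ generates the relative canonical
bundle over $\{t\neq0\}$. In the other chart the affine coordinates are
$Z_i'=z_i/v^{a_i}=s^{a_i}Z_i$. Since $\sum a_i=m-1$, we get
$$\eta=s\cdot\Res\frac{dZ_1'\wedge\dots\wedge dZ_k'}
{\varphi(Z')+1-c^{-1}s^m}.$$
This is $s$ times a generator, so $k_0=1$.
\end{proof}

\begin{proposition}\label{weighted}
There is a Calabi--Yau manifold of dimension $k+1$ with a fibration which
has exactly one multiple fibre, of multiplicity $m$.
\end{proposition}

\begin{proof}
Let $Y_1$ be the block of lemma \ref{elliptic} with
$(p,q,c)=(0,\infty,c_1)$. Let $Y_2$ be the block of lemma \ref{hypersurface}
with $c=c_2\neq c_1$. They have no common critical point, the first is free
at $0$, and the weights add up to $1+1/m$. By propositions \ref{product} and
\ref{simply} the twisted product $X$ is a simply connected projective
manifold of dimension $k+1$, with $K_X\sim0$ and with the required multiple
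fibre.

Lemma \ref{cohomology} applies. Indeed, the fibres of the $Y_1^t$ are
non-multiple Kodaira fibres, and those of the $Y_2^t$ are described in lemma
\ref{pencil}. The only nonzero exponents are $k_{1,b}=1$, at a point
$b\neq0,\infty$, and $k_{2,0}=1$. So the nonzero direct images of $\cO_X$
are
$$f_*\cO_X=\cO,\quad R^1f_*\cO_X=\cO(-1),\quad
R^{k-1}f_*\cO_X=\cO(-1),\quad R^kf_*\cO_X=\cO(-2).$$
The Leray spectral sequence gives $H^i(X,\cO_X)=0$ for $0<i<k+1$.
\end{proof}

The multiple fibre is supported on the manifold $(E\times V_1)/\mu_m$, as in
the local model of the introduction. We apply the proposition to
$P=\bP^{m-1}$, and to the spaces of lemma \ref{sylvester} with $k=n-1$.
Together with proposition \ref{existence} this proves the following.

\begin{theorem}\label{all-m}
For every $m\geq2$ there is a Calabi--Yau manifold of dimension $\max(m,3)$
with a fibration over $\bP^1$ having a fibre of multiplicity $m$. For every
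$n\geq3$ there is a Calabi--Yau manifold of dimension $n$ with a fibration
over $\bP^1$ having a fibre of multiplicity
$$s_1s_2\cdots s_{n-1}\geq2^{2^{n-2}}.$$
\end{theorem}

\begin{remark}
For $n=3$ this multiplicity is $6$, which is the largest possible by theorem
\ref{classification}. For $n\geq4$ we do not determine the largest
multiplicity, nor the coprime pairs which occur.
\end{remark}

\section{Nef line bundles without sections}\label{bundles}

On a simply connected manifold, multiple fibres determine a root of the
class of the fibre, and the sections of its powers are easy to describe.

\begin{proposition}\label{sections}
Let $f:X\ra\bP^1$ be a fibration of a Calabi--Yau manifold whose fibres over
$0$ and $\infty$ have multiplicities $m_0$ and $m_\infty$. There is a nef
line bundle $H$ with $m_0m_\infty H\sim F$. For $j\geq0$, the bundle $jH$
has a nonzero section if and only if $j$ is a combination of $m_0$ and
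$m_\infty$ with non-negative integer coefficients. It is globally generated
if and only if $m_0m_\infty$ divides $j$.
\end{proposition}

\begin{proof}
Write the two fibres as $m_0D_0$ and $m_\infty D_\infty$. By lemma \ref{pi1}
there are integers $a_0,b_0$ with $a_0m_\infty+b_0m_0=1$. Put
$H=a_0D_0+b_0D_\infty$. Then $m_0m_\infty H\sim F$, so $H$ is nef. Since
$\Pic(X)$ has no torsion, $D_0\sim m_\infty H$ and $D_\infty\sim m_0H$.

Write $j=am_\infty+bm_0$ with $0\leq a<m_0$, so that
$jH\sim aD_0+bD_\infty$. A rational function on $X$ with poles only along
fibres comes from $\bP^1$. Therefore
$$H^0(X,jH)=H^0\big(\bP^1,\cO(\lfloor b/m_\infty\rfloor)\big).$$
This is nonzero exactly when $b\geq0$. In that case the fixed part of $|jH|$
is $aD_0+(b-m_\infty\lfloor b/m_\infty\rfloor)D_\infty$, and the moving part
is free. Both claims follow.
\end{proof}

Take the threefold of proposition \ref{existence} with multiplicities
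$(5,6)$. The nef bundle $jH$ has no section for
$$j=1,\,2,\,3,\,4,\,7,\,8,\,9,\,13,\,14,\,19,$$
and its first globally generated positive multiple is $30H$. By contrast,
every nef line bundle on a K3 surface is effective, by Riemann--Roch.
Kawamata's non-vanishing conjecture for manifolds with trivial first Chern
class \cite[Conj.~1.2]{CJ} predicts a section for every nef and big line
bundle. The example shows that bigness cannot be dropped, even on simply
connected threefolds.

Similarly, the manifolds of dimension $n$ in theorem \ref{all-m} carry a
semiample line bundle whose first globally generated positive power has
exponent at least $2^{2^{n-2}}$.

\end{document}
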